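\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exs}[equation]{Examples}
\newtheorem{nota}[equation]{Notation}
\newcommand{\npar}{\medskip\par\noindent\refstepcounter{equation}{\bf\theequation.}\ \ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\un}{\mathbf{1}}
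\newcommand{\oN}{\overline{N}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sscal}[2]{\langle\!\langle#1,#2\rangle\!\rangle}

\begin{document}
\begin{center}
{\Large\bf On the elementary divisors of the Cartan matrix\\[1mm] of Mackey algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\footnotesize\noindent{\bf Abstract:} Let $G$ be a finite group and $k$ a field of characteristic $p>0$. For large $k$, Bouc computed the Cartan determinant of the Mackey algebra $\mu_k(G)$. The first result below extends his formula to every block, over every field, and describes the elementary divisors of the Cartan matrix away from $p$. The second one identifies the $p$-parts of the elementary divisors of the whole algebra with those of some matrices defined by counting subgroups, and shows that no formula of Brauer--Nesbitt type exists for them. The third one is an analogue of Brauer's theorem on the largest elementary divisor. In particular, for $p\geq5$ and a block with defect group $D$ of order at least $p^2$, the largest elementary divisor has $p$-part $|D|/p$, and all the others have a smaller $p$-part.
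\medskip

\noindent{\bf AMS Subject Classification:} 20C20, 19A22, 16E20.

\noindent{\bf Keywords:} Mackey algebra, Cartan matrix, elementary divisor, block, defect group.\par}

\section{Introduction}

\npar Let $k$ be a large field of characteristic $p$. Three facts about the Cartan matrix of a group algebra $kG$ are classical. Its elementary divisors are the numbers $|C_G(s)|_p$, one for each $p$-regular class (\cite{BN}). These classes can be distributed among the blocks so as to give the elementary divisors of each block (\cite{Brauer}). Finally, the largest elementary divisor of a block is the order of a defect group, and it occurs once. This paper examines what becomes of these facts for the Mackey algebra $\mu_k(G)$ of J.~Th\'evenaz and P.~Webb (\cite{TW}). By Theorem~10.1 of \cite{TW}, this algebra is Morita equivalent to a product of $p$-local Mackey algebras $\mu_k(H,\un)$ of subquotients $H$ of $G$, so it is enough to consider $\mu_k(G,\un)$.

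\npar The starting point is the following theorem of S.~Bouc (\cite{Bouc}, Section~2), in which $\oN_G(R)=N_G(R)/R$:
\begin{equation}\label{boucdet}
\det\sC\big(\mu_k(G,\un)\big)=\prod_R\prod_s\Big(|C_{\oN_G(R)}(s)|_p\sum_{x\in R/[\langle sR\rangle,R]}\frac1{|x|}\Big).
\end{equation}
Here $R$ runs through the $p$-subgroups of $G$ and $s$ through the $p'$-elements of $\oN_G(R)$, up to conjugation. Since then, B.~Rognerud has studied the decomposition matrices of the blocks of $\mu_k(G,\un)$ and equivalences between these blocks (\cite{Rognerud}), and F.~Oda has rewritten \eqref{boucdet} in terms of deflation in Burnside rings (\cite{Oda}). To my knowledge, neither the determinant of a single block nor the elementary divisors have been described.

\npar Let $\mu_k(b)$ be the block of $\mu_k(G,\un)$ attached to a block $b$ of $kG$. The first result of this paper (Theorem~\ref{anyfield}) holds over any field of characteristic~$p$. It gives the Cartan determinant of $\mu_k(b)$, and the $p'$-parts of all the elementary divisors, in terms of the groups $\oN_G(R)$. When $k$ is algebraically closed, the determinant is obtained by keeping in \eqref{boucdet} the classes which Brauer's distribution assigns to $b$ (Theorem~\ref{split}).

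The prime $p$ behaves differently, as the factors in \eqref{boucdet} need not be $p$-integral. The second result (Theorem~\ref{ppart}) says that the $p$-parts of the elementary divisors for $\mu_k(G,\un)$ are those of explicit matrices $\sM(H)$, attached to certain centralizers $H$, whose definition involves no representation theory. One would like to go further, and to attach one elementary divisor to each pair $(R,s)$. This cannot be done in a natural way, for any prime $p$ (Corollary~\ref{nogo}).

Brauer's theorem on the largest elementary divisor does have an analogue, and this is the third result (Theorem~\ref{largest}). If $p$ is odd and $b$ has defect group $D\neq\un$, the largest elementary divisor for $\mu_k(b)$ has $p$-part $|D|/p$, except when $p=3$ and $D$ is cyclic of order at least $27$. For $p=2$ the theorem gives the sharp upper bound $2|D|$ and all the cases of equality, but for some defect groups it only confines the answer to three values.

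\npar Section~\ref{s2} fixes the notation and factorizes the Cartan map, using the scalar product formula of \cite{Bouc}. Sections~\ref{s3}, \ref{s4} and~\ref{s5} contain the three results, in this order. Standard facts on blocks, Brauer characters and Brauer pairs are used freely (see \cite{Li} and \cite{NT}).

\section{The Cartan map}\label{s2}

\npar Fix a finite group $G$ and a field $k$ of characteristic $p$, with algebraic closure $\bar k$. Let $(K,\cO,\bar k)$ be a $p$-modular system, where $\cO$ is complete with maximal ideal $\gp$, and $K$ contains the $|G|$-th roots of unity. The set of $p$-subgroups of $G$ is denoted by $\cS$, and square brackets indicate a set of representatives of conjugacy classes. The \emph{elementary divisors} of an integer matrix are the diagonal entries of its Smith normal form, including those equal to $1$.

For a finite dimensional algebra $\Lambda$, let $K_0(\Lambda)$ and $G_0(\Lambda)$ be the Grothendieck groups of finitely generated projective modules and of all finitely generated modules. The Cartan matrix $\sC(\Lambda)$ is the matrix of the natural map $\kappa:K_0(\Lambda)\to G_0(\Lambda)$.

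If $N$ is a finite group, Brauer characters identify $G_0(kN)$ with a ring of class functions on the set $N_{p'}$ of its $p'$-elements. For class functions on $N_{p'}$, set
$$(u,v)_N=\frac1{|N|}\sum_{s\in N_{p'}}u(s)v(s^{-1}).$$
If $c$ is a central idempotent of $kN$ and $u\in K\otimes G_0(kN)$, then $cu$ denotes the component of $u$ in $K\otimes G_0(kNc)$. Recall that the Brauer character table of $N$ over $\bar k$ is invertible over $\cO$.

\npar\label{facts} The following facts are taken from \cite{TW} (Sections 2, 9, 12 and 17) and \cite{Broue}; see also \cite{Rognerud}.
\begin{itemize}
\item The simple $\mu_k(G,\un)$-modules are the Mackey functors $S_{R,V}$, where $R\in[\cS]$ and $V$ is a simple $k\oN_G(R)$-module. One has $S_{R,V}(R)\cong V$, and $S_{R,V}(Q)=0$ unless $Q$ contains a conjugate of $R$.
\item If $P_{R,V}$ is the projective cover of $S_{R,V}$, then $P_{R,V}(\un)$ is the indecomposable $p$-permutation module with vertex $R$ whose Brauer quotient $P_{R,V}(\un)[R]$ is the projective cover of $V$.
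\item The blocks $\mu_k(b)$ of $\mu_k(G,\un)$ are indexed by the block idempotents $b$ of $kG$. A projective module $P$ lies in $\mu_k(b)$ if and only if $P(\un)$ lies in $b$.
\end{itemize}
These facts descend from $\bar k$ to $k$. Indeed the algebras are defined over $\F_p$, so simple modules, indecomposable projective modules and blocks over $k$ become multiplicity free sums over Galois orbits when scalars are extended to $\bar k$.

\npar Let $\cQ$ be the set of pairs $(R,s)$ with $R\in\cS$ and $s\in N_G(R)_{p'}$. The $p'$-elements of the coset $sR$ are the $|R:C_R(s)|$ conjugates of $s$ under $R$. So the $p$-regular classes of $N_G(R)$ and $\oN_G(R)$ may be identified. For a $G$-invariant function $x$ on $\cQ$, write $x_R$ for the class function $s\mapsto x(R,s)$. In this way
$$\Gamma=\bigoplus_{R\in[\cS]}G_0\big(k\oN_G(R)\big)$$
is a ring of $G$-invariant functions on $\cQ$. Define
\begin{align*}
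\beta&:K_0\big(\mu_k(G,\un)\big)\to\Gamma,&\beta(P)_R&=P(\un)[R],\\
\ev&:G_0\big(\mu_k(G,\un)\big)\to\Gamma,&\ev(M)_R&=M(R).
\end{align*}
The three groups have bases indexed by the pairs $(R,V)$, which will be ordered by increasing $|R|$. By \ref{facts}, the map $\ev$ is unitriangular, and $\beta$ is block triangular with diagonal blocks $\sC\big(k\oN_G(R)\big)$.

\npar For a finite abelian group $A$, set $\omega(A)=\sum_{a\in A}1/|a|$. For $(R,s)\in\cQ$, set
$$A(R,s)=R/[R,R][R,s]\cong C_{R/[R,R]}(s),\qquad w(R,s)=\omega\big(A(R,s)\big).$$
If $\pi_j$ is the permutation character of $N_G(R)$ on the elements of order $p^j$ of $R/[R,R]$, then $w_R=\sum_jp^{-j}\pi_j$. Hence $w\in\Gamma[1/p]$. On $G$-invariant functions $\cQ\to K$, consider the non degenerate symmetric bilinear form
$$\sscal{x}{y}=\sum_{R\in[\cS]}(w_Rx_R,y_R)_{\oN_G(R)}=\frac1{|G|}\sum_{(R,s)\in\cQ}|C_R(s)|\,w(R,s)\,x(R,s^{-1})\,y(R,s).$$
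On the way to \eqref{boucdet}, Bouc proves the following (\cite{Bouc}, Section~2, building on \cite{Bouc98}, Proposition~5.11). If $k=\bar k$, and $P$, $P'$ are finitely generated projective $\mu_k(G,\un)$-modules, then
\begin{equation}\label{hom}
\dim_k\Hom(P,P')=\sscal{\beta(P)}{\beta(P')}.
\end{equation}

\begin{prop}\label{factor}
The formula
$$\alpha(x)(Q,s)=\sum_{R\leq Q,\ R^s=R}\frac{|C_R(s)|}{|C_Q(s)|}\,x(R,s)$$
defines a unitriangular automorphism $\alpha$ of the $\Z[1/p]$-module $\Gamma[1/p]$. For every finitely generated projective $\mu_k(G,\un)$-module $P$,
$$\ev\big(\kappa(P)\big)=\alpha\big(w\,\beta(P)\big).$$
\end{prop}

\begin{proof}
The function $\rho_R:s\mapsto|C_R(s)|$ is a permutation character of $N_G(R)$. It is a root of a polynomial $\prod_i(X-p^i)$, so it is invertible in $G_0(kN_G(R))[1/p]$. Now
$$\alpha(x)_Q=\rho_Q^{-1}\sum_R\Ind_{N_G(Q)\cap N_G(R)}^{N_G(Q)}\Res_{N_G(Q)\cap N_G(R)}^{N_G(R)}(\rho_Rx_R),$$
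where $R$ runs through the subgroups of $Q$ up to $N_G(Q)$-conjugation. The term $R=Q$ is $x_Q$. This proves the first assertion.

For the second one, assume $k=\bar k$, since extending scalars changes neither side. Fix $(Q,s)\in\cQ$ and put $L=Q\langle s\rangle$. Let $\varphi$ be a linear character of $L/Q$ over $k$, identified with its Brauer character. On $\mu_k(L,\un)$-modules, the functor $M\mapsto M(Q)$ is represented by a projective module, namely the Burnside functor of $Q$ induced to $L$. The $\varphi$-eigenspace of $M(Q)$ is a direct summand of this functor, so it is represented by a projective module $P_\varphi$. Evaluation at $\un$ is left adjoint to the fixed point construction. Thus $\Hom_{kL}(P_\varphi(\un),V)$ is the $\varphi$-eigenspace of $V^Q$, naturally in the $kL$-module $V$. It follows that $P_\varphi(\un)$ is the one dimensional module affording $\varphi$.

Set $x=\beta(P)$. The restriction of $P$ to $L$ is a projective $\mu_k(L,\un)$-module. By \eqref{hom} for the group $L$, the Brauer character of $P(Q)$ at $s$ is
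$$\sum_\varphi\varphi(s)\dim_k\Hom(P_\varphi,\Res^G_LP)=\frac1{|L|}\sum_{(R,t)}|C_R(t)|\,w(R,t)\,x(R,t)\sum_\varphi\varphi(st^{-1}),$$
where $R\leq Q$ and $t\in N_L(R)_{p'}$. The inner sum is $|L:Q|$ if $t\in sQ$, and $0$ otherwise. The $|Q:C_Q(s)|$ elements $t$ of the first kind are $Q$-conjugate to $s$, so the right hand side is $\alpha(wx)(Q,s)$.
\end{proof}

\section{Blocks of the Mackey algebra}\label{s3}

\npar\label{commute} Let $b$ be a block of $kG$. For $R\in\cS$, set $b_R=\Br_R(b)$. This is a central idempotent of $kN_G(R)$, possibly zero, and its image in $k\oN_G(R)$ is denoted by $\bar b_R$. Then $\Gamma$ is the direct sum of the groups
$$\Gamma_b=\bigoplus_{R\in[\cS]}G_0\big(k\oN_G(R)\bar b_R\big).$$
Since $b_R\in kC_G(R)$, one has $b_R(U\otimes V)=U\otimes b_RV$ whenever $C_G(R)$ acts trivially on $U$. So the projection $u\mapsto b_Ru$ commutes with multiplication by Brauer characters of $N_G(R)/C_G(R)$, and in particular with multiplication by $w_R$.

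Let $\sW(R,b)$ be the matrix of multiplication by $w_R$ on $G_0\big(k\oN_G(R)\bar b_R\big)[1/p]$, in the basis of simple modules. Its entry $(V',V)$ is $\sum_jp^{-j}m_j$, where $m_j$ is the multiplicity of $V'$ in $\pi_j\cdot V$.

\begin{thm}\label{anyfield}
Let $G$ be a finite group, let $k$ be any field of characteristic $p$, and let $b$ be a block of $kG$. Then:
\begin{enumerate}
\item The Cartan determinant of $\mu_k(b)$ is
$$\det\sC\big(\mu_k(b)\big)=\prod_{R\in[\cS]}\det\sC\big(k\oN_G(R)\bar b_R\big)\,\det\sW(R,b).$$
\item Over $\Z[1/p]$, the matrix $\sC\big(\mu_k(b)\big)$ has the same Smith normal form as the block diagonal matrix $\bigoplus_{R\in[\cS]}\sW(R,b)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $(bX)[R]=b_R\,X[R]$ for any $kG$-module $X$, the map $\beta$ sends $K_0(\mu_k(b))$ into $\Gamma_b$. The Cartan map of a group algebra has a finite $p$-group as cokernel, so $\beta$ is an isomorphism over $\Z[1/p]$.

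Set $\tau=\alpha^{-1}\circ\ev$. By Proposition~\ref{factor}, this map is unitriangular over $\Z[1/p]$, and $\tau\circ\kappa=w\beta$. As $w$ vanishes nowhere, $\kappa$ is an isomorphism over $\Q$. Therefore
$$\tau\big(\Q\otimes G_0(\mu_k(b))\big)=w\beta\big(\Q\otimes K_0(\mu_k(b))\big)\subseteq\Q\otimes\Gamma_b.$$
So the four maps $\tau$, $\kappa$, $w$ and $\beta$ respect the block decompositions. By unitriangularity, $S_{R,V}$ lies in $\mu_k(b)$ if and only if $\bar b_RV=V$, and the $b$-component $\tau_b$ of $\tau$ is unitriangular. The component $\beta_b$ is invertible over $\Z[1/p]$, and block triangular with diagonal blocks $\sC\big(k\oN_G(R)\bar b_R\big)$. Both assertions follow from the equality
$$\sC\big(\mu_k(b)\big)=\tau_b^{-1}\cdot\Big(\bigoplus_R\sW(R,b)\Big)\cdot\beta_b.$$
\end{proof}

\npar\label{distrib} \emph{For the rest of the paper, $k$ is algebraically closed.} Fix $R\in[\cS]$. Following Brauer (\cite{Brauer}), apply the Laplace expansion to the determinant of the Brauer character table of $\oN_G(R)$. This gives a partition of $[\oN_G(R)_{p'}]$ into subsets $\cK(R,b)$, indexed by the blocks of $kG$, such that each matrix
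$$\big(\varphi(s)\big),\qquad\varphi\text{ irreducible in }\bar b_R,\quad s\in\cK(R,b),$$
is square and invertible over $\cO$. Choose any such partition.

\begin{thm}\label{split}
Let $k$ be algebraically closed, and let $b$ be a block of $kG$. Then:
\begin{enumerate}
\item The Cartan determinant of $\mu_k(b)$ is
$$\det\sC\big(\mu_k(b)\big)=\prod_{R\in[\cS]}\ \prod_{s\in\cK(R,b)}\Big(|C_{\oN_G(R)}(s)|_p\sum_{x\in A(R,s)}\frac1{|x|}\Big).$$
\item Let $\ell\neq p$ be a prime which does not divide $|N_G(R,e):C_G(R)|$ for any $b$-Brauer pair $(R,e)$. The $\ell$-parts of the elementary divisors of $\sC\big(\mu_k(b)\big)$ are the $\ell$-parts of the numbers $w(R,s)$, for $R\in[\cS]$ and $s\in\cK(R,b)$.
\end{enumerate}
\end{thm}

\begin{proof}
Restricting functions to $\cK(R,b)$ diagonalizes $\sW(R,b)$ over $K$. So its eigenvalues are the $w(R,s)$, for $s\in\cK(R,b)$. Assertion~1 now follows from Theorem~\ref{anyfield} and Brauer's equality
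$$\det\sC\big(k\oN_G(R)\bar b_R\big)=\prod_{s\in\cK(R,b)}|C_{\oN_G(R)}(s)|_p.$$
To check the latter, multiply the matrix of \ref{distrib} by $\sC\big(k\oN_G(R)\bar b_R\big)$. The column $s$ of the product consists of values of projective characters at $s$, so it is divisible by $|C_{\oN_G(R)}(s)|$ in $\cO$. Hence the right hand side divides the left hand side. The products of the two sides over all $b$ agree by \cite{BN}, which forces equality.

For Assertion~2, recall that induction is an isomorphism
$$\bigoplus_eG_0\big(kN_G(R,e)e\big)\to G_0\big(kN_G(R)b_R\big),$$
where $(R,e)$ runs through the $b$-Brauer pairs with first term $R$, up to $N_G(R)$-conjugation. It commutes with multiplication by $w_R$. The summand indexed by $e$ is a module over $G_0(kE)$, where $E=N_G(R,e)/C_G(R)$. The characteristic function of a fibre of $w_R$ on $E_{p'}$ is a rational polynomial in $w_R$, so it lies in $\Q\otimes G_0(kE)$. Its coefficients are scalar products with projective characters, hence algebraic integers divided by $|E|$. So it lies in $\Z_{(\ell)}\otimes G_0(kE)$. These idempotents diagonalize $\sW(R,b)$ over $\Z_{(\ell)}$, and Theorem~\ref{anyfield} applies.
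\end{proof}

\begin{exs}\label{examples}
$\bullet$ If $b$ has defect zero, then $\sC\big(\mu_k(b)\big)=(1)$. Otherwise $b_R\neq0$ for some $R$ of order $p$. Evaluation at $1$ shows that $w(R,1)=(2p-1)/p$ is an eigenvalue of $\sW(R,b)$. Hence the Cartan determinant of every block of positive defect is divisible by $2p-1$.

\smallskip\noindent$\bullet$ The hypothesis on $\ell$ cannot be dropped. Take $p=2$, $G=C_2\times A_4$, and $R$ of order $8$. There is a single block $b$. The matrix $2\sW(R,b)$ has size $3$, with diagonal entries $5$ and other entries $2$. Its elementary divisors are $1$, $3$ and $27$. But the function $2w$ only takes the values $2$, $3$, $5$ and $9$.
\end{exs}

\section{The elementary divisors at the prime $p$}\label{s4}

\begin{nota}
Let $n(U)$ denote the number of conjugacy classes of subgroups of a $p$-group $U$. For a finite group $H$, let $\sM(H)$ be the square matrix indexed by the conjugacy classes of $p$-subgroups of $H$, with entries
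$$\sM(H)_{P,Q}=\sum_{h\in P\backslash H/Q}n(P\cap{}^hQ).$$
Call a pair $(J,s)\in\cQ$ \emph{perfect} if $[J,s]=J$, and then set $H_{J,s}=C_{\oN_G(J)}(sJ)$. By coprime action, $([R,t],t)$ is perfect for every $(R,t)\in\cQ$. Let $\epsilon_{J,s}$ be the characteristic function of the set of pairs $(R,t)$ for which $([R,t],t)$ is conjugate to $(J,s)$.
\end{nota}

\npar The ring $\cL=\cO\otimes\Gamma$ consists of all $G$-invariant functions $\cQ\to\cO$. Let $\cT$ be the $\cO$-span of the image of $\beta$. It is a subring of $\cL$, because Brauer quotients of $p$-permutation modules commute with tensor products. By \eqref{hom}, the numbers $\sscal{\beta(P_{R,V})}{\beta(P)}$ are the coordinates of $\kappa(P)$. So Proposition~\ref{factor} shows that the lattice dual to $\cT$ is
$$\{x\in K\otimes\Gamma\mid\alpha(wx)\in\cL\}.$$
For $(Q,s)\in\cQ$, define
$$Y_{Q,s}(R,t)=\frac{|\{g\in G\mid R^g\leq Q,\ t^g=s\}|}{|C_Q(s)|}.$$
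Substituting in the definition of the form gives
\begin{equation}\label{Ydual}
\sscal{Y_{Q,s^{-1}}}{x}=\alpha(wx)(Q,s).
\end{equation}
By duality, the functions $Y_{Q,s}$, for $(Q,s)\in[\cQ]$, form an $\cO$-basis of $\cT$.

\npar Fix a perfect pair $(J,s)$, and put $H=H_{J,s}$. The group $N_G(J)\cap C_G(s)$ maps onto $H$, with kernel $C_J(s)$. The $s$-invariant $p$-subgroups $R$ with $[R,s]=J$ are the inverse images in $N_G(J)$ of the $p$-subgroups $\bar R$ of $H$. They satisfy
$$|C_R(s)|=|C_J(s)|\,|\bar R|,\qquad w(R,s)=w(\bar R,1).$$
Let $Q$ and $R$ be two such subgroups. If $g\in C_G(s)$ and $R^g\leq Q$, then $J^g=[R^g,s]\leq J$, so $g$ normalizes $J$. Thus $(R,s)$ and $(Q,s)$ are conjugate in $G$ if and only if $\bar R$ and $\bar Q$ are conjugate in $H$, and
\begin{equation}\label{marks}
Y_{Q,s}(R,s)=|(H/\bar Q)^{\bar R}|.
\end{equation}
The idempotents in the next lemma are the counterparts of Dress's idempotents of the Burnside ring (\cite{Dress}; see \cite{Deiml} for $p$-permutation modules). A proof is included for completeness.

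\begin{lem}\label{idem}
The functions $\epsilon_{J,s}$ belong to $\cT$. The functions $Z_{Q,s}=\epsilon_{[Q,s],s}Y_{Q,s}$, for $(Q,s)\in[\cQ]$, form an $\cO$-basis of $\cT$.
\end{lem}

\begin{proof}
Argue by induction on $|J|$. Choose $Q$ such that $\bar Q$ is a Sylow $p$-subgroup of $H_{J,s}$. If $Y_{Q,s}(R,t)\neq0$, then either $\epsilon_{J,s}(R,t)=1$ or $|[R,t]|<|J|$. Hence $Z_{Q,s}=Y_{Q,s}(1-\sum\epsilon_{J',s'})$, where the sum is over the classes of perfect pairs with $|J'|<|J|$. So $Z_{Q,s}\in\cT$. By \eqref{marks}, its values $a_1,\dots,a_m$ on the support of $\epsilon_{J,s}$ are integers prime to $p$. Therefore $\epsilon_{J,s}=1-\prod_i(1-a_i^{-1}Z_{Q,s})$ lies in $\cT$.

Now let $(Q,s)$ be arbitrary. Among the pairs $(R,t)$ with $|R|\geq|Q|$, the function $Y_{Q,s}$ is non zero exactly on the conjugates of $(Q,s)$, and $Y_{Q,s}-Z_{Q,s}$ vanishes on all of these pairs. So the expansion of $Y_{Q,s}-Z_{Q,s}\in\cT$ involves only basis elements $Y_{R,t}$ with $|R|<|Q|$. The transition matrix is therefore unitriangular.
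\end{proof}

\begin{thm}\label{ppart}
Let $k$ be algebraically closed. The $p$-parts of the elementary divisors of $\sC\big(\mu_k(G,\un)\big)$ are those of the matrix
$$\bigoplus_{(J,s)}\sM\big(C_{\oN_G(J)}(sJ)\big),$$
where $(J,s)$ runs through the conjugacy classes of perfect pairs.
\end{thm}

\begin{proof}
By \eqref{hom}, the Cartan matrix is a Gram matrix of $\cT$. By Lemma~\ref{idem}, it is equivalent over $\cO$ to the matrix with entries
$$\sscal{Z_{P,s^{-1}}}{Z_{Q,t}}=\sscal{Y_{P,s^{-1}}}{\epsilon_{[P,s],s}Z_{Q,t}}.$$
Such an entry vanishes unless $([P,s],s)$ and $([Q,t],t)$ are conjugate. So assume $t=s$ and $[P,s]=[Q,s]=J$, and put $H=H_{J,s}$. By \eqref{Ydual} and \eqref{marks}, the entry is
$$\frac1{|\bar P|}\sum_{\bar R\leq\bar P}|\bar R|\,w(\bar R,1)\,|(H/\bar Q)^{\bar R}|.$$
An orbit of $\bar P$ on $H/\bar Q$ with stabilizer $U$ contributes $\frac1{|U|}\sum_{\bar R\leq U}|\bar R|\,w(\bar R,1)$. This is $n(U)$, by Proposition~\ref{factor} applied to the Burnside functor of the group $U$, whose values at $\un$ and $U$ have dimensions $1$ and $n(U)$. So the entry is $\sM(H)_{\bar P,\bar Q}$.
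\end{proof}

\npar In contrast with Theorem~\ref{split}, the matrices $\sM(H)$ do not split over $\cO$ into one natural term for each class of subgroups. This can already be seen from their rank modulo $p$.

\begin{prop}\label{prank}
Let $G$ be elementary abelian of order $p^m$, with $m\geq3$. The number of elementary divisors of $\sC\big(\mu_k(G,\un)\big)$ which are prime to $p$ is
$$2\left(\frac{p^m-1}{p-1}-\binom{m+p-2}{m-1}\right).$$
\end{prop}

\begin{proof}
By Theorem~\ref{ppart}, this number is the rank of $\sM(G)$ modulo $p$. One has $\sM(G)_{P,Q}=|G:PQ|\,n(P\cap Q)$, and $n(C_p^i)\equiv i+1\pmod p$. Replace subgroups by their annihilators in the dual space of $G$, and let $\Pi$ be the set of one dimensional subspaces of this space. Equip $\Omega=\F_p\oplus\F_p^\Pi$ with the form $(a,x)\cdot(a',x')=aa'-\sum_{X\in\Pi}x(X)x'(X)$. For a subspace $U$, let $\chi_U=(1,1_U)$, where $1_U$ is the characteristic function of $\{X\in\Pi\mid X\leq U\}$. Then $\chi_U\cdot\chi_V$ is $1$ if $U\cap V=0$, and $0$ otherwise. So $\sM(G)$ reduces to the matrix of the form
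$$\Psi([U],[V])=(m+1-\dim U-\dim V)\,\chi_U\cdot\chi_V.$$
Identify the span of the $[U]$ with $\dim U\leq1$ with $\Omega$, by $[U]\mapsto\chi_U$. For $\dim U\geq2$, replace the basis vector $[U]$ by $[U]'=[U]-\sum_{X\leq U}[X]$, where $X\in\Pi$. Since $\chi_U=\sum_{X\leq U}\chi_X$,
$$\Psi([U]',[V])=(1-\dim U)\,\chi_U\cdot\chi_V,\qquad\Psi([U]',[V]')=0.$$
Let $\Omega_i$ be the span of the $\chi_U$ with $\dim U=i$. If $\dim U\geq2$, then $\chi_U$ is the sum of the $\chi_V$ over the two dimensional subspaces $V$ of $U$, so $\chi_U\in\Omega_2$. Hence the rank of $\Psi$ is $2\dim\Omega_2$, plus the rank of the restriction of $\Psi$ to $\Omega_2^\perp\subseteq\Omega$.

Hamada's formula for the $p$-ranks of the incidence matrices of points with lines and with hyperplanes (\cite{Hamada}, see also \cite{Sin}) gives
$$\dim\Omega_2=|\Pi|-\binom{m+p-2}{m-1},\qquad\dim\Omega_{m-1}=1+\binom{m+p-2}{m-1}.$$
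Thus the inclusion $\Omega_{m-1}\subseteq\Omega_2^\perp$ is an equality. On $\Omega_{m-1}\subseteq\Omega_1$, the form $\Psi$ is $m-1$ times the dot product. It vanishes there, because two hyperplanes have non zero intersection when $m\geq3$.
\end{proof}

\begin{cor}\label{nogo}
Let $p$ be any prime, and $G=C_p^4$. There is no $\mathrm{Aut}(G)$-invariant family $(d_{R,s})_{(R,s)\in[\cQ]}$ of integers such that the cokernel of $\sC\big(\mu_k(G,\un)\big)$ is isomorphic to $\bigoplus\Z/d_{R,s}\Z$.
\end{cor}

\begin{proof}
Set $q=p^3+p^2+p+1$. The orbits of $\mathrm{Aut}(G)$ on $[\cQ]$ have sizes $1$, $1$, $q$, $q$ and $(p^2+1)(p^2+p+1)>2q$. The number of $d_{R,s}$ prime to $p$ would be a sum of some of these sizes. But it is $2q-p(p+1)(p+2)/3$ by Proposition~\ref{prank}, and this lies strictly between $q+2$ and $2q$.
\end{proof}

\section{The largest elementary divisor}\label{s5}

\npar Let $b$ be a block of $kG$, with maximal Brauer pair $(D,e)$. Denote by $d(b)$ the $p$-part of the largest elementary divisor of $\sC\big(\mu_k(b)\big)$. The aim of this section is the following theorem.

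\begin{thm}\label{largest}
Let $k$ be algebraically closed, and let $b$ be a block of $kG$ with defect group $D\neq\un$. Then:
\begin{enumerate}
\item If $D$ has no element of order $4$ or $27$, in particular if $p\geq5$, then $d(b)=|D|/p$. If moreover $|D|>p$, exactly one elementary divisor of $\sC\big(\mu_k(b)\big)$ is divisible by $|D|/p$.
\item If $p=3$, then $d(b)=|D|/3$, unless $D$ is cyclic of order at least $27$. In that case $d(b)=|D|$.
\item Let $p=2$. If $D$ is cyclic of order at least $4$, or non abelian of maximal class, then $d(b)=2|D|$. For all other groups $D$, one has $|D|/4\leq d(b)\leq|D|$, and $d(b)=|D|$ if $D$ has a normal cyclic subgroup of order $4$.
\end{enumerate}
\end{thm}

The proof writes the inverse of the Cartan matrix as a sum over $p$-subgroups. Only very small subgroups contribute to its leading $p$-adic term, and their contribution can be computed inside $D$.

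\npar\label{formB} For $f\in\cL$, set $f^\flat=\alpha^{-1}(f)$. By M\"obius inversion,
\begin{equation}\label{flat}
f^\flat(R,s)=\sum_{Q\leq R,\ Q^s=Q}\frac{|C_Q(s)|}{|C_R(s)|}\,\mu_s(Q,R)\,f(Q,s),
\end{equation}
where $\mu_s$ is the M\"obius function of the lattice of $s$-invariant subgroups of $R$. For $f,g\in\cL$, define
$$B(f,g)=|D|\sum_{R\in[\cS]}\big(b_R(w_R^{-1}f^\flat_R),\,g^\flat_R\big)_{\oN_G(R)}.$$
The functions $\ev(S)$, for $S$ simple, form a basis of $\cL$. By Proposition~\ref{factor}, one has $w^{-1}\ev(S)^\flat=\beta(\kappa^{-1}S)$, and by \eqref{hom} the Gram matrix of these elements is the inverse of the Cartan matrix. The proof of Theorem~\ref{anyfield} shows that $\ev(S)^\flat\in\Gamma_{b'}[1/p]$ when $S$ lies in $\mu_k(b')$. So the matrix of $B$ is $|D|\,\sC\big(\mu_k(b)\big)^{-1}\oplus0$. Consequently:
\begin{itemize}
\item The values of $B$ generate the fractional ideal $\frac{|D|}{d(b)}\cO$.
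\item The number of elementary divisors divisible by $d(b)$ is the rank of $\frac{d(b)}{|D|}B$ modulo $\gp$.
\item $B(f,g)\in|D|\cO$ if $f$ or $g$ lies in $\alpha(w\cT)$.
\end{itemize}

\npar The block $e$ of $C_G(D)$ has central defect group $Z(D)$. So it has a unique irreducible Brauer character $\theta$, and its Cartan matrix is $(|Z(D)|)$. If $u$ is an $\cO$-valued class function on the $p'$-elements of a group containing $C_G(D)$, let $\lambda(u)\in\cO$ be the coefficient of $\theta$ in the restriction of $u$ to $C_G(D)$. Put $I=N_G(D,e)$ and $\gamma=|I:DC_G(D)|^{-1}\in\cO^\times$. For $f\in\cL$, the function $R\mapsto\lambda(f_R)$ on subgroups of $D$ is $I$-invariant.

For $R\trianglelefteq D$, let $c_R$ be the block of $N_G(R)$ such that $\Br_D(c_R)e=e$. Assertion~2 below is a form of the classical congruence behind Brauer's theorem.

\begin{lem}\label{local}
Let $u$ and $v$ be $\cO$-valued class functions on $N_G(R)_{p'}$, where $R\in\cS$.
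\begin{enumerate}
\item $|D|\,(b_Ru,v)_{\oN_G(R)}\in|R|\,\cO$.
\item If $R\trianglelefteq D$, then $|D|\,(c_Ru,v)_{N_G(R)}\equiv\gamma\,|I:N_I(R)|\,\lambda(u)\lambda(v)\pmod\gp$.
\item For $x,y\in\cL$,
$$|D|\sum_{R\in[\cS]}(b_Rx_R,y_R)_{N_G(R)}\equiv\gamma\sum_{R\trianglelefteq D}\lambda(x_R)\lambda(y_R)\pmod\gp.$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=N_G(R)$. Let $c$ be a block of $N$ with $b_Rc=c$, and let $(P,e')$ be a maximal $c$-Brauer pair. Then $R\leq P$, so $C_N(P)=C_G(P)$ and $\Br_P(b)=\Br_P(b_R)$. Thus $(P,e')$ is a $b$-Brauer pair, and $|P|\leq|D|$.

Write the lift $\hat c\in\cO N$ of $c$ as $\Tr_P^N(a)$, with $a\in(\cO N\hat c)^P$. Choose an $\cO$-linear combination $\chi$ of ordinary characters of $N$ which restricts to $u$. Let $\hat v$ be the central element $\sum_{s\in N_{p'}}v(s^{-1})s$. Then
\begin{equation}\label{trace}
|P|\,(cu,v)_N=\frac{|P|}{|N|}\,\chi(\hat c\hat v)=\chi(a\hat v)\in\cO.
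\end{equation}
The image of $\hat c$ in $\cO[N/R]$ is a relative trace from $P/R$. So the same computation gives $|P:R|\,(cu,v)_{N/R}\in\cO$, and Assertion~1 follows.

Let $R\trianglelefteq D$ and $c=c_R$. Then $b_Rc=c$, and one can take $(P,e')=(D,e)$. Put $C=C_G(D)$ and $M=N_N(D)$. Write $\hat e=\Tr_{Z(D)}^C(a_0)$, with $a_0\in\cO C\hat e$. Work modulo $\gp$, and set $a_1=\Br_D(a)$ and $z=\Br_D(\hat v)$. The non trivial $D$-orbits on $N$ have length divisible by $p$, so $\chi(a\hat v)=\chi(a_1z)$. Moreover
$$\Tr_D^M(a_1)=\Br_D(c),\qquad\Tr_D^M(a_0)=|N_I(R):DC|\,\Br_D(c).$$
Since $\chi$ and $z$ are $M$-invariant,
$$|N_I(R):DC|\,\chi(a_1z)=\chi\big(a_1\Tr_D^M(a_0)z\big)=\chi\big(\Tr_D^M(a_1)a_0z\big)=\chi(a_0z).$$
By \eqref{trace} for the block $e$ of $C$, the last term is the reduction of $|Z(D)|\,(eu,v)_C=\lambda(u)\lambda(v)$. This proves Assertion~2.

The left hand side of Assertion~3 is a sum over the conjugacy classes of pairs $(R,c)$ with $b_Rc=c$. By \eqref{trace}, only those with $|P|=|D|$ contribute modulo $\gp$. Maximal Brauer pairs of a block are conjugate. So these classes are represented by the pairs $(R,c_R)$, where $R$ runs through the normal subgroups of $D$ up to $I$-conjugation. Now apply Assertion~2.
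\end{proof}

\npar For $R\in[\cS]$ and an abelian $p$-group $A$, let $z_{R,A}$ be the characteristic function of $\{s\in N_G(R)_{p'}\mid A(R,s)\cong A\}$. It factors through $N_G(R)/C_G(R)$. By \ref{commute}, the form $B$ is the sum, over $R$ and the isomorphism types of $A$, of the forms
$$B_{R,A}(f,g)=\frac{|D|}{\omega(A)}\big(b_R(z_{R,A}f^\flat_R),\,z_{R,A}\,g^\flat_R\big)_{\oN_G(R)}.$$
These vanish unless $R$ is conjugate to a subgroup of $D$.

\begin{lem}\label{bounds}
Let $|R|=p^r$ and $f,g\in\cL$. Then $B_{R,A}(f,g)\in p^\nu\cO$, where
$$\nu=\begin{cases}r&\text{if }A=\un,\\ r-1&\text{if $A$ is not cyclic},\\ r-1-v_p\big(p+j(p-1)\big)&\text{if $A$ is cyclic of order }p^j>1.\end{cases}$$
When $A\neq\un$, one more factor $p$ is gained for each of $z_{R,A}f^\flat_R$ and $z_{R,A}\,g^\flat_R$ which is $\cO$-valued. If $A$ is $C_4$ or $C_{27}$, then $\nu=r-3$. For all other $A$, one has $\nu\geq0$ and $\nu\geq\min(r-1,2)$.
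\end{lem}

\begin{proof}
If $\mu_s(Q,R)\neq0$, then $Q$ is an intersection of maximal $s$-invariant subgroups of $R$, so $Q$ contains the Frattini subgroup $\Phi(R)$. The interval between $Q$ and $R$ is then the submodule lattice of a semisimple $\F_p\langle s\rangle$-module. It has the subspace lattice of $C_{R/Q}(s)$ as a direct factor. This space has order $p^a=|C_R(s):C_Q(s)|$, so $p^{\binom a2}$ divides $\mu_s(Q,R)$. Now $\binom a2-a\geq-1$, and $a=0$ if $A(R,s)=\un$. By \eqref{flat}, it follows that $f^\flat(R,s)\in p^{-1}\cO$, and that $f^\flat(R,s)\in\cO$ if $A(R,s)=\un$.

If $A$ is cyclic of order $p^j$, then $p\,\omega(A)=p+j(p-1)$. Suppose that $A$ is not cyclic. If it has elements of order $p^i$, with $i\geq2$, then the subgroup killed by $p^{i-1}$ has order at least $p^i$, so their number is divisible by $p^i$. Hence $p\,\omega(A)\equiv-1\pmod p$. The bounds now follow from Assertion~1 of Lemma~\ref{local}.

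Finally $p+j(p-1)$ is prime to $p$ unless $p$ divides $j$. For $(p,j)=(2,2)$, $(3,3)$, $(2,4)$, $(5,5)$, it equals $4$, $9$, $6$, $25$ respectively. For $j\geq6$, it is at most $p^{j-3}$. Since $j\leq r$, the last assertions follow.
\end{proof}

\npar Let $B_A$ be the sum of the forms $B_{R,A}$ for which $R\cong A$. For such $R$, the function $z_{R,A}$ is the characteristic function of $C_G(R)_{p'}$. On functions supported there, $(\ ,\ )_{\oN_G(R)}=|R|\,(\ ,\ )_{N_G(R)}$. So Assertion~3 of Lemma~\ref{local} gives
\begin{equation}\label{BA}
\frac{p^2\omega(A)}{|A|}\,B_A(f,g)\equiv\gamma\sum_{R\trianglelefteq D,\ R\cong A}\lambda(pf^\flat_R)\,\lambda(pg^\flat_R)\pmod\gp.
\end{equation}
The coefficient on the left is $(p^2+p-1)/p$ for $A=C_p^2$, it is $(3p-2)/p$ for $A=C_{p^2}$, and it is $1$ for $A=C_{27}$. On $C_G(R)_{p'}$, Formula~\eqref{flat} reads
\begin{equation}\label{small}
pf^\flat_R=\begin{cases}pf_R-f_{\Phi(R)}&\text{if $R\neq\un$ is cyclic},\\ pf_R-\sum_{X<R,\,|X|=p}f_X+f_\un&\text{if }R\cong C_p^2.\end{cases}
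\end{equation}

\npar\label{test} Some test functions will be needed. By Brauer's theorem, $|D|$ is an elementary divisor of $\sC(kGb)$. So the form $|D|\,(bu,v)_G$ is non zero modulo~$\gp$. By Assertion~2 of Lemma~\ref{local} for $R=\un$, there is a class function $u_0:G_{p'}\to\cO$ with $\lambda(u_0)=1$. For an abelian $p$-group $A$, define $h^A\in\cL$ by
$$h^A(R,s)=\begin{cases}u_0(s)&\text{if $R\cong A$ and }s\in C_G(R),\\0&\text{otherwise}.\end{cases}$$
For $R\leq D$, the value $\lambda(h^A_R)$ is $1$ if $R\cong A$, and $0$ otherwise.

\npar\label{count} Suppose that $|D|\geq p^2$. Let $\mathcal X$ be the set of central subgroups of order $p$ of $D$, so that $|\mathcal X|\equiv1\pmod p$. For $X\in\mathcal X$, let $n_c(X)$ and $n_e(X)$ be the numbers of cyclic and of non cyclic subgroups of order $p^2$ of $D$ containing $X$. Modulo $p$, it makes no difference to count only the normal ones. Their sum is the number of subgroups of order $p$ of $D/X$, so it is $1$ modulo $p$. Moreover $D$ has exactly $1+p\,n_e(X)$ subgroups of order $p$.

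Call $D$ \emph{exceptional} if it is cyclic, or a non abelian $2$-group of maximal class. The number of subgroups of order $p$ of $D$ is $1$ modulo $p^2$ if $D$ is exceptional, and $1+p$ modulo $p^2$ otherwise. This is due to Kulakoff for odd $p$ (\cite{Huppert}, III.8.8), and to Alperin, Feit and Thompson for $p=2$ (\cite{Isaacs}, Theorem~4.9, with \cite{Huppert}, III.11.9). Hence, modulo $p$,
$$\big(n_c(X),n_e(X)\big)\equiv\begin{cases}(1,0)&\text{if $D$ is exceptional},\\(0,1)&\text{otherwise}.\end{cases}$$
In the first case $|\mathcal X|=1$.

\npar\label{reduced} Let $\cL_0$ be the set of $f\in\cL$ which vanish on all perfect pairs. If $(J,s)$ is perfect, then $\alpha(w\epsilon_{J,s})$ takes the value $1$ at $(J,s)$, and vanishes on the other classes of perfect pairs $(J',s')$ with $|J'|\leq|J|$. Thus $\cL=\cL_0+\alpha(w\cT)$, by Lemma~\ref{idem}. By \ref{formB}, the form $B$ modulo $|D|$ is determined by its restriction to $\cL_0$.

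Let $f,g\in\cL_0$. Then $B_{R,A}(f,g)\in p^2\cO$ whenever $|R|\leq p^2$ and $|A|\leq p$, for the following reasons.
\begin{itemize}
\item If $R=\un$, then $f^\flat_R=f_\un=0$.
\item If $|R|=p$, then $f^\flat_R=f_R$ and $g^\flat_R=g_R$. The term $A=\un$ vanishes, since it only involves perfect pairs. The term $A=C_p$ gains two factors $p$ in Lemma~\ref{bounds}.
\item If $|R|=p^2$ and $A=\un$, then $\nu=2$.
\item If $|R|=p^2$ and $|A(R,s)|=p$, the $s$-invariant subgroups of $R$ are $\un$, $[R,s]$, $C_R(s)$ and $R$. So $f^\flat(R,s)=f(R,s)-f(C_R(s),s)$ lies in $\cO$, and a factor $p$ is gained over $\nu=1$.
\end{itemize}

\npar\label{proof1} \emph{Proof of Assertion 1.} Here $B_{R,A}=0$ when $A$ is $C_4$ or $C_{27}$. So Lemma~\ref{bounds} and \ref{reduced} give
$$B(f,g)\equiv B_{C_p^2}(f,g)+B_{C_{p^2}}(f,g)\pmod{p^2}\qquad(f,g\in\cL_0),$$
the last term being zero if $p=2$. If $|D|=p$, the right hand side vanishes. Then $B$ takes values in $p\cO$ on all of $\cL$, and $d(b)=1$.

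Suppose that $|D|\geq p^2$. By \eqref{BA} and \eqref{small},
$$\frac1pB(f,g)\equiv-\gamma\sum_{R\trianglelefteq D,\ |R|=p^2}\eta_R\sum_{X,X'<R}\lambda(f_X)\lambda(g_{X'})\pmod\gp.$$
Here $X$ and $X'$ have order $p$, and $\eta_R$ is $1/2$ if $R$ is cyclic and $1$ if not. Since $\lambda(f_X)$ and $\lambda(g_{X'})$ are constant on $D$-conjugacy classes, $X$ and $X'$ may be restricted to $\mathcal X$. Two distinct members of $\mathcal X$ lie in exactly one $R$, which is not cyclic, so the corresponding coefficient is $1$. By \ref{count}, the coefficient for $X=X'$ is $1$ if $D$ is not cyclic, and $1/2$ if it is. Therefore
\begin{equation}\label{rankone}
\frac1pB(f,g)\equiv-\gamma\,\eta_D\Big(\sum_{X\in\mathcal X}\lambda(f_X)\Big)\Big(\sum_{X\in\mathcal X}\lambda(g_X)\Big)\pmod\gp,
\end{equation}
with $\eta_D$ defined like $\eta_R$. The right hand side is a unit for $f=g=h^{C_p}\in\cL_0$. So $B/p$ is $\cO$-valued, and has rank one modulo $\gp$. Assertion~1 follows from~\ref{formB}.

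\npar \emph{Proof of Assertion 2.} By Assertion~1, one can assume that $D$ has an element of order $27$. For $f,g\in\cL_0$, Lemma~\ref{bounds} and \ref{reduced} show that $B(f,g)\equiv B_{C_{27}}(f,g)\pmod3$. Thus $B$ is $\cO$-valued, and
$$B(f,g)\equiv\gamma\sum_{R\trianglelefteq D,\ R\cong C_{27}}\lambda(f_{\Phi(R)})\lambda(g_{\Phi(R)})\pmod\gp.$$
If $D$ is cyclic, this is a unit for $f=g=h^{C_9}$, so $d(b)=|D|$.

Suppose that $D$ is not cyclic, and let $Q$ be a normal cyclic subgroup of order $9$. A subgroup of $D$ containing $Q$ has $\Phi(Q)$ in its Frattini subgroup, so it is cyclic if and only if its image in $D/\Phi(Q)$ is cyclic. Apply \ref{count} to the non cyclic group $D/\Phi(Q)$: the number of $R$ in the sum with $\Phi(R)=Q$ is divisible by $3$. So $B\equiv0\pmod\gp$, and $d(b)\leq|D|/3$.

Now take $f=g=h^{C_3}$. Since $\mu_s(Q,R)=0$ unless $\Phi(R)\leq Q$, one has $f^\flat_R=0$ when $|\Phi(R)|>3$. So all the terms $B_{R,C_{27}}(f,g)$ vanish, and the proof of \eqref{rankone} applies to $f$ and $g$. Hence $B(f,g)/3$ is a unit, and $d(b)=|D|/3$.

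\npar \emph{Proof of Assertion 3.} The case $|D|=2$ is covered by Assertion~1, so let $|D|\geq4$. By Lemma~\ref{bounds}, the form $B-B_{C_4}$ is $\cO$-valued. By \eqref{BA} and \eqref{small},
$$2B(f,g)\equiv\gamma\sum_{X\in\mathcal X}n_c(X)\lambda(f_X)\lambda(g_X)\pmod\gp\qquad(f,g\in\cL).$$
If $D$ is exceptional, this is a unit for $f=g=h^{C_2}$, and $d(b)=2|D|$. Assume from now on that $D$ is not exceptional. Then the right hand side vanishes by \ref{count}, so $d(b)\leq|D|$.

For the lower bound, take $f=h^{C_2^2}$ and $g=h^\un$. Then
$$g^\flat(R,s)=\mu_s(\un,R)\,u_0(s)/|C_R(s)|$$
vanishes unless $R$ is elementary abelian. For such $R$, one has $f^\flat(R,s)=0$ unless $A(R,s)\cong C_R(s)$ is non cyclic. By Lemma~\ref{bounds}, the terms with $|R|\geq16$ lie in $8\cO$. If $|R|=8$ and $|C_R(s)|\geq4$, then $s$ centralizes $R$ and $g^\flat(R,s)=-u_0(s)$, so these terms lie in $8\cO$ too. If $R\cong C_2^2$, then $f^\flat_R=f_R$, and $g^\flat_R=f_R/2$ on $C_G(R)_{2'}$. Hence
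$$B(f,g)\equiv\frac45\,|D|\sum_{R\in[\cS]}(b_Rf_R,f_R)_{N_G(R)}\pmod8.$$
By Lemma~\ref{local}, the element $B(f,g)/4$ is a unit if $D$ has an odd number of normal four-subgroups. Each of these contains an odd number of members of $\mathcal X$, so their number is congruent to $\sum_{X\in\mathcal X}n_e(X)$, which is odd. Thus $d(b)\geq|D|/4$.

Finally, let $R\trianglelefteq D$ be cyclic of order $4$. Let $f\in\cL$ be supported on the conjugates of $R$, with $f_R=c_R\Res^G_{N_G(R)}u_0$, and let $g=h^{C_2}$. There is no pair $(Q,s)$ with $|Q|=8$ and $A(Q,s)\cong C_4$: the element $s$ would act trivially on $Q/[Q,Q]$, which would then be cyclic of order $4$. So all the terms $B_{Q,A}(f,g)$ with $|Q|\geq8$ lie in $2\cO$, by Lemma~\ref{bounds}. Among the subgroups of order at most $4$, the function $f^\flat$ is supported on the conjugates of $R$. There $f^\flat_R=f_R$ and $g^\flat_R=-u_0/2$, so
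$$B(f,g)\equiv-|D|\,(c_Ru_0,u_0)_{N_G(R)}\pmod2.$$
This is a unit by Assertion~2 of Lemma~\ref{local}. Hence $d(b)=|D|$, and Theorem~\ref{largest} is proved.\qed

\begin{cor}
Let $p\geq5$, and let $b$ and $b'$ be blocks of two finite groups over an algebraically closed field $k$. If $\mu_k(b)$ and $\mu_k(b')$ are derived equivalent, then $b$ and $b'$ have the same defect.
\end{cor}

\begin{proof}
The cokernel of the Cartan map is a derived invariant. By \ref{examples}, it is trivial exactly when $D=\un$. Otherwise its $p$-part has exponent $|D|/p$.
\end{proof}

\begin{rem}
For odd $p$, the corresponding question for the cohomological block $co\mu_k(b)$, whose Cartan rank is computed in \cite{Bouc}, is answered by known results. Its Cartan matrix is the Gram matrix of the ordinary characters of the indecomposable $p$-permutation modules in $b$. By Theorem~1.1 of \cite{McHugh}, these characters generate the lattice spanned by the orbit sums of the irreducible characters of $b$, under the Galois automorphisms fixing all $p'$-roots of unity. The orbit sums are mutually orthogonal. So the non zero elementary divisors are the lengths of these orbits.
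\end{rem}

\end{document}
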